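\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Boundary Conditions for Hyperbolic Relaxation Systems with Boundaries of Changing Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-dimensional linear hyperbolic relaxation systems with variable coefficients in curved domains. The boundary matrix of the equilibrium system may change rank, as it does at sonic points and between inflow and outflow. Under structural hypotheses on the symbols, we prove that the Generalized Kreiss Condition, imposed point by point, gives an $L^2$ estimate uniform in the relaxation time. Every weak limit satisfies the reduced boundary condition almost everywhere. These results hold in every smooth domain, whatever its characteristic set. Under a geometric condition, which covers second-order contact of the grazing rays, the reduced problem is well-posed and the convergence is strong. The estimate is obtained from defect measures and Herglotz functions, without constructing a Kreiss symmetrizer. We also justify the Coron--Golse--Sulem boundary conditions for the linearized Boltzmann equation in strictly convex domains.
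\end{abstract}

\noindent\textbf{Keywords:} hyperbolic relaxation systems, nonuniformly characteristic boundaries, Kreiss condition, defect measures, kinetic boundary layers

\medskip
\noindent\textbf{AMS subject classification:} 35L50, 35B25, 76N20

\section{Introduction}

We are concerned with the limit $\ep\to0$ for the relaxation system
\begin{equation}\label{1.1}
L_\ep U:=U_t+\sum_{j=1}^dA_j(t,x)U_{x_j}+C(t,x)U-\frac1\ep Q(t,x)U=F
\end{equation}
in a smooth domain $\Omega$, with a boundary condition $BU=b$. The formal limit solves a smaller hyperbolic system, the equilibrium system. One wants to know whether the solutions stay bounded, whether they converge, and which boundary condition the limit obeys.

For constant coefficients in a half-space there is a well-developed theory. Yong \cite{Y2} introduced the Generalized Kreiss Condition (GKC), which is essentially necessary for a bounded limit, and derived the reduced boundary condition at a non-characteristic boundary. Zhou and Yong then treated boundaries that are characteristic for the relaxation system (type I, \cite{ZY1}), for the equilibrium system (type II, \cite{ZY2}), and for both \cite{ZY3}.

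In \cite{ZY3} the half-space is regarded as the model for a general domain. There is an obstacle to this reduction: \emph{the type varies along the boundary}. A flat boundary of type II typically becomes nonuniformly characteristic when it is bent. Moreover, characteristic points are often unavoidable. For an equilibrium system of odd size with constant coefficients, the determinant of the boundary matrix is odd in the normal. It therefore vanishes somewhere on the boundary of every bounded domain in $\R^d$, $d\ge2$. Where an eigenvalue changes sign, the number of reduced boundary conditions jumps and the layers of widths $\ep$ and $\sqrt\ep$ merge. Neither the expansion of \cite{ZY2} nor the theory of Majda and Osher \cite{MO} applies there.

This paper deals with such boundaries. As in \cite{ZY2}, the boundary is non-characteristic for \eqref{1.1}. Under the assumptions of Section \ref{s2} we prove the following.

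(1) The GKC at each boundary point implies well-posedness in $L^2$, uniformly in $\ep$ (Theorem \ref{main1}). Nothing is assumed about the shape or the size of the characteristic set, and the boundary condition need not be dissipative.

(2) In the same generality, every weak limit satisfies the reduced boundary condition of \cite{Y2,ZY2} at almost every boundary point (Theorem \ref{main2}).

(3) Under Assumption \ref{geo} on the points where the type changes, the reduced problem has a unique solution, and the convergence is strong for all $L^2$ data (Theorem \ref{main3}). If the relevant group velocity is nonzero, this assumption holds for all planar domains with time-independent coefficients, and for all positively curved domains with constant coefficients.

The arguments for (2) and (3) also give the limit from the linearized Boltzmann equation with a moving background to the linearized Euler equations in a strictly convex domain (Theorem \ref{main4}). The boundary conditions are those predicted by the half-space theory of Coron, Golse and Sulem \cite{CGS}.

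The results have limits. They are linear, and they use hypotheses on the symbols that are not needed for constant coefficients in a half-space. Some hypothesis on multiplicities is necessary even when $Q=0$, by an example of M\'etivier \cite{Me2}. Without Assumption \ref{geo} we do not prove that the weak limit is unique.

Let us describe other related work. Stiff well-posedness of the Jin--Xin model was studied in \cite{XX}, and kinetic models on networks in \cite{KZ}. For viscous limits, uniform Kreiss estimates at non-characteristic boundaries were obtained in \cite{MZ}, and dissipative problems were treated by Bardos and Rauch \cite{BR}. Symmetric systems with nonuniformly characteristic boundaries were studied in \cite{R2,NT,Se}, for dissipative boundary conditions and without a stiff term. The acoustic limit of the Boltzmann equation at an impermeable wall is in \cite{JLM}. We know of no published justification of the GKC across a change of type.

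We borrow several tools. For symmetric systems the energy identity reduces the Kreiss estimate to a bound on the trace; this was exploited for constant coefficients in \cite{GKO,GMWZ,ZY2}. We bound the trace by contradiction, in the manner of \cite{Bu}, with the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}. The main observation is that the energy identity forces a certain rational function, built from the defect measure, to be a Herglotz function. This controls all glancing modes at once, including those whose normal frequency escapes to infinity at a change of type. The convergence proof combines layer correctors with duality, in the spirit of \cite{BR}.

The assumptions are collected in Section \ref{s2}. Section \ref{s3} contains the uniform estimate. Sections \ref{s4} and \ref{s5} treat the reduced boundary condition and its validity, and Section \ref{s6} the Boltzmann equation. A Green formula is proved in the Appendix.

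\section{Preliminaries}\label{s2}

Let $\Omega$ be a bounded smooth domain in $\R^d$ or in $\R\times\mathbb T^{d-1}$. We write $y$ for the distance to $\partial\Omega$, $\nu$ for the inner unit normal, and
\[
q=(t,x),\quad \Sigma=\R\times\partial\Omega,\quad \Omega_T=(0,T)\times\Omega,\quad \Sigma_T=(0,T)\times\partial\Omega.
\]
The $L^2$ norms in the interior and on the boundary are $\|\cdot\|$ and $|\cdot|_\Sigma$. The pointwise Hermitian product is $\ip\cdot\cdot$, and $(\cdot,\cdot)$ is an $L^2$ product. For $0<\ep\le1$ we consider
\begin{equation}\label{ibvp}
L_\ep U=F\ \text{ in }\Omega_T,\qquad BU=b\ \text{ on }\Sigma_T,\qquad U|_{t=0}=U_0.
\end{equation}
All coefficients, including $B=B(q)$, are real, smooth near $\R\times\overline\Omega$, and independent of $t$ for large $|t|$.

We use the normal form given by the structural stability condition \cite{Y1} and the Onsager relation, see \cite[Section 2]{ZY2}. Thus the $A_j$ are symmetric, and $Q=\diag(0,S)$ with $S$ symmetric negative definite. We split $U=(u,v)$ accordingly, and use superscripts $u,v$ for the blocks of other vectors. Put $A(\xi)=\sum\xi_jA_j$ and $A_\nu=A(\nu)$. A superscript $0$ marks the upper left block of a matrix, so that the equilibrium operator is
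\[
L_0=\partial_t+\sum_jA_j^0\partial_{x_j}+C^0 .
\]
Let $n^+$ and $n_1^+$ be the numbers of positive eigenvalues of $A_\nu$ and $A^0_\nu$.

\begin{assumption}\label{A1}
At each $q\in\Sigma$, the matrix $A_\nu$ is invertible, $B$ has $n^+$ rows, and the GKC holds. That is, there is $c_K>0$ such that $|BV|\ge c_K|V|$ on the stable subspace of
\[
M(s,\omega,\eta)=A_\nu^{-1}\big(\eta Q-s-iA(\omega)\big)
\]
for all $\re s>0$, $\omega\in\nu^\perp$ and $\eta\ge0$.
\end{assumption}

This is equivalent to the determinant form of the GKC in \cite{Y2,ZY2}.

\begin{assumption}\label{A2}
For real $\xi\ne0$, the eigenvalues of $A(q,\xi)$ and of $A^0(q,\xi)$ have constant multiplicities. For $q\in\Sigma$, no eigenvector of $A(q,\xi)$ lies in $\ker Q$ (the condition of Shizuta and Kawashima \cite{SK}).
\end{assumption}

A point $q\in\Sigma$ is \emph{characteristic} if $A^0_\nu$ is singular there. We then denote by $\lambda(\xi)$ the eigenvalue of $A^0(\xi)$ that vanishes at $\nu$, and put $\mathbf a=\nabla_\xi\lambda(\nu)$. By homogeneity, $\mathbf a\cdot\nu=0$.

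\begin{assumption}\label{A3}
Each characteristic point is of one of two kinds.

Acoustic: the Hessian $\lambda''(\nu)$ is definite on $\nu^\perp$. If it is positive, the point is called convex.

Convective: $\lambda(\xi)=\mathbf a\cdot\xi$, and the rank of $A^0(\xi)-\mathbf a\cdot\xi$ is the same for all $\xi\in\mathbb C^d\setminus\{0\}$.
\end{assumption}

\begin{remark}
Assumption \ref{A3} holds for scalar equations and for the linearized Euler, shallow water and isotropic Maxwell equations. For the Euler equations, sonic points are acoustic, and points with zero normal velocity are convective. Every $A^0$ as above has relaxations that satisfy all the assumptions in every domain. Indeed, take real symmetric matrices $D(\xi)$, linear in $\xi$, with $D(\xi)^2=|\xi|^2$ and $\ip{D(\xi)e_1}{e_1}=0$. Put $A=A^0\otimes I+kI\otimes D$ with $k$ large and $Q=-I\otimes(I-e_1e_1^*)$, and choose a strictly dissipative $B$.
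\end{remark}

Boundary layers solve $Y'=JY$, where $J=A_\nu^{-1}Q$.

\begin{lemma}\label{layer}
The nonzero eigenvalues of $J$ are real and semisimple. Let $E^-,E^c,E^+$ be the spectral subspaces for the negative, zero and positive eigenvalues. Spectral subspaces for distinct eigenvalues are $A_\nu$-orthogonal, and $A_\nu$ is positive on $E^-$ and negative on $E^+$. If $V\in E^c\oplus E^\pm$ and $g:=(A_\nu V)^u\in\Ran A^0_\nu$, then
\begin{equation}\label{split}
V=(u,0)+e,\quad e\in E^\pm,\quad g=A^0_\nu u,\quad
\ip{A^0_\nu u}{u}=\ip{A_\nu V}{V}-\ip{A_\nu e}{e}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $J$ is symmetric for the form $\ip{A_\nu\cdot}\cdot$. If $Je=ke$ with $k\neq0$ and $e\ne0$, then $k\ip{A_\nu e}e=\ip{Qe}e<0$. This gives the reality of $k$ and the signs. It also excludes Jordan chains, whose eigenvectors are isotropic. Since $\ker Q\subset E^c$, we have $(A_\nu e)^u=0$ on $E^\pm$.

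If $J^lX=0$ with $l\ge3$, then $\ip{QJ^{l-2}X}{J^{l-2}X}=\ip{A_\nu J^{2l-3}X}X=0$, so $J^{l-1}X=0$. Hence $J^2=0$ on $E^c$. To prove \eqref{split}, we subtract suitable $e$ and $(u,0)$ and may assume that $V\in E^c$ and $g=0$. Then $A_\nu V\in\Ran Q$, and so $V\in JE^c\subset\ker J=\ker Q$.
\end{proof}

Fix $q\in\Sigma$, let $\cA$ be $A$ or $A^0$, and put
\[
\cT(z)=s+i\cA(\omega)+z\cA_\nu .
\]
For $\re s>0$, let $\cG_\cA(s,\omega)$ consist of the vectors $\cA_\nu w(0)$, where $w$ is a decaying solution of $\cT(\partial_y)w=0$ on $y\ge0$. Its dimension is the number of positive eigenvalues of $\cA_\nu$, see \cite{MO} or \cite[Lemma 3.2]{ZY3}. By the Laplace transform, $g\in\cG_\cA$ if and only if $\cT(z)^{-1}g$ is holomorphic in $\re z\ge0$ and is $O(1/z)$ at infinity. For $\re s=0$, we let $\cG_\cA(s,\omega)$ be any limit point of $\cG_\cA(s+\delta,\omega)$ as $\delta\downarrow0$.

We quote one algebraic result, from \cite{Y2} for invertible $A^0_\nu$ and from \cite[formula (4.16)]{ZY2} otherwise. For fixed $\re s>0$ and $\omega$, the stable subspace of $M(s,\omega,\eta)$ converges as $\eta\to\infty$ to
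\[
\mathbb E_\infty(s,\omega)=\{(u,0):A^0_\nu u\in\cG_{A^0}(s,\omega)\}\oplus E^- .
\]
Passing to the limit in the GKC, we see that
\begin{equation}\label{inj}
B\text{ is injective on }\mathbb E_\infty(s,\omega)\text{ and on }A_\nu^{-1}\cG_A(s,\omega)\quad\text{for }\re s\ge0.
\end{equation}

\section{Uniform estimate}\label{s3}

\subsection{Preparations}

Fix $q\in\Sigma$ and $(s,\omega)\ne0$ with $\re s\ge0$. Let $\lambda_j(\xi)$ be the distinct eigenvalues of $\cA(\xi)$, with projectors $\Pi_j(\xi)$. The product $\prod_j(s+i\lambda_j(\xi))$ is the square-free part of $\det(s+i\cA(\xi))$. It is therefore a polynomial in $(s,\xi)$, and its coefficients are smooth in $q$ by Assumption \ref{A2}. Let $p(z)$ be its value at $\xi=\omega-iz\nu$. Polynomial division gives a matrix $\mathcal P(z)$, polynomial in $(z,s,\omega)$ and smooth in $q$, with $\mathcal P\cT=pI$.

We call the pencil $\cT$ \emph{regular} if $p\not\equiv0$. A Hermitian matrix $G\ge0$ is \emph{admissible with measure $m$} if $m$ is a finite positive measure on $\R$ and:

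\smallskip
(H) $\displaystyle p(z)\int\frac{dm(\sigma)}{z-i\sigma}=\tr(\mathcal P(z)G)$ for $\re z>0$;

(C) if $\cT$ is regular, then $\cT(z)^{-1}G$ has no pole in $\re z>0$.
\smallskip

\noindent Below, $\cA_\nu^\dagger$ is the Moore--Penrose inverse.

\begin{lemma}\label{alg}
Let $G$ be admissible with measure $m$.

(a) $\Ran G\subset\Ran\cA_\nu$. If $\cA=A^0$ and $q$ is convex, then $m(\R)\ge\tr(\cA_\nu^\dagger G)$.

(b) $\Ran G\subset\cG_\cA(s,\omega)$, provided that $m(\R)\le\tr(\cA_\nu^\dagger G)$ when $\cA=A^0$ and $q$ is convex.
\end{lemma}

\begin{proof}
\textbf{Step 1: behavior at infinity.} Put $\varrho=1/z$. If $\cA_\nu$ is singular, then for small $\varrho$
\begin{equation}\label{inf}
\cT(z)^{-1}=\varrho\Big(\frac{\Pi(\varrho)}{\varphi(\varrho)}+\cA_\nu^\dagger+O(\varrho)\Big),\qquad
\varphi(\varrho)=s\varrho+\lambda(\nu+i\varrho\omega),
\end{equation}
unless $\varphi\equiv0$. Here $\Pi(\varrho)$ is the projector for $\lambda(\nu+i\varrho\omega)$. If $\cA_\nu$ is invertible, the term $\Pi/\varphi$ is absent. We have
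\[
\varphi=(s+i\mathbf a\cdot\omega)\varrho-c\varrho^2+O(\varrho^3),\qquad c=\tfrac12\lambda''(\nu)(\omega,\omega).
\]
By Assumption \ref{A3}, the pencil is regular unless $q$ is convective and $s+i\mathbf a\cdot\omega=0$.

Suppose it is regular. By (H), $h_G:=\tr(\cT^{-1}G)$ equals $\int dm/(z-i\sigma)$, so $zh_G\to m(\R)$ as $z\to+\infty$. Since $\varphi(0)=0$, \eqref{inf} forces $\Pi(0)G=0$, that is, $\Ran G\subset\Ran\cA_\nu$. For imaginary $\varrho$ the projector $\Pi(\varrho)$ is orthogonal. Hence $\ip{\Pi(\varrho)g}g=-\varrho^2|\Pi'(0)g|^2+O(\varrho^3)$ for $g\in\Ran\cA_\nu$. Writing $h_g=\ip{\cT^{-1}g}g$, we get
\begin{equation}\label{mass}
\lim_{z\to\infty}zh_g(z)=\ip{\cA_\nu^\dagger g}g+\kappa|\Pi'(0)g|^2 .
\end{equation}
Here $\kappa=1/c$ if $\cA_\nu$ is singular and $s+i\mathbf a\cdot\omega=0$, and $\kappa=0$ otherwise. This proves (a) for regular pencils.

If $\re s>0$, then $\cT$ is invertible on the imaginary axis, and \eqref{inf} gives $\cT^{-1}g=O(1/z)$ on $\Ran G$. With (C), this proves (b). From now on, $s=i\tau$.

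\textbf{Step 2: regular pencils.} Under the hypothesis of (b), we claim that
\begin{equation}\label{pos}
\ip{\cA_\nu^\dagger g}g\ge0\qquad\text{for all }g\in\Ran G.
\end{equation}
We have $\cT(z)^*=-\cT(-\bar z)$, so by (C) all poles of $h_g$ are imaginary. Let $i\sigma_0$ be one. Then $\omega+\sigma_0\nu\ne0$, and exactly one of the numbers $\tau+\lambda_j(\omega+\sigma_0\nu)$ vanishes. For real $\sigma$ near $\sigma_0$, up to analytic terms,
\[
h_g(i\sigma)=\frac{|\Pi_jg|^2}{i(\tau+\lambda_j)},\qquad h_G(i\sigma)=\frac{\tr(\Pi_jG)}{i(\tau+\lambda_j)} .
\]
Since $gg^*\le CG$, the ratio of the two numerators is nonnegative and bounded. The function $h_G$ has at most a simple pole, with residue $m(\{\sigma_0\})\ge0$. So the pole of $h_g$ is simple with nonnegative residue.

The limit \eqref{mass} is the sum of these residues, and is thus nonnegative. If $\kappa\le0$, this gives \eqref{pos}. If $\kappa>0$, the point is convex. The hypothesis of (b) and \eqref{mass} then imply $\Pi'(0)G=0$, and \eqref{pos} follows again.

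\textbf{Step 3: singular pencils.} Now $p\equiv0$, and $\mathcal P(i\sigma)$ is a nonzero multiple of the orthogonal projector on $\ker\cT(i\sigma)$. By (H), each $g\in\Ran G$ lies in $\Ran\cT(i\sigma)$ for all real $\sigma$. By Assumption \ref{A3}, all the matrices $\cT(z)$, $z\in\mathbb C$, and $\cA_\nu$ have the same rank. Analytic continuation of the minors of $(\cT(z),g)$ shows that $g$ lies in all their ranges. This completes the proof of (a).

As $\ker\cT(z)\perp\Ran\cT(-\bar z)$, the number $h_g(z)=\ip wg$ is independent of the solution $w$ of $\cT(z)w=g$. Since the rank is constant, $h_g$ is entire and $zh_g\to\ip{\cA_\nu^\dagger g}g$ at infinity. By Liouville's theorem $h_g=0$. So \eqref{pos} holds in this case too.

\textbf{Step 4: conclusion.} Replace $s$ by $s+\delta$, and let $g\in\cG_\cA(s+\delta,\omega)$. Then $h_g$ is holomorphic in $\re z\ge0$, is $O(1/z)$, and $\re h_g=\delta|\cT^{-1}g|^2$ on the imaginary axis. Thus $gg^*$ is admissible with measure $\pi^{-1}\re h_g(i\sigma)\,d\sigma$, of mass $\ip{\cA_\nu^\dagger g}g$. Sum over an orthonormal basis and let $\delta\to0$. Condition (H) passes to a vague limit of the measures, and (C) passes to the limit in contour integrals. So the orthogonal projector $G_0$ on $\cG_\cA(s,\omega)$ is admissible, with a measure of mass at most $\tr(\cA_\nu^\dagger G_0)$.

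We may therefore apply \eqref{pos} to $G+G_0$. The dimension of $\Ran G+\cG_\cA$ is then at most the number of positive eigenvalues of $\cA_\nu$. This number is $\dim\cG_\cA$, which proves (b).
\end{proof}

We also need a commutator bound. For $\gamma\ge1$, call a family of Fourier multipliers \emph{tame} if $|k(\xi)|+(\gamma+|\xi|)|\nabla k(\xi)|$ is uniformly bounded. Then $(\gamma+|\xi|)|k(\xi+\theta)-k(\xi)|\le C|\theta|$. If $\alpha$ is smooth and constant outside a compact set, Young's inequality on the Fourier side gives
\begin{equation}\label{comm}
\|[\alpha,k(D)]\partial_jV\|+\gamma\|[\alpha,k(D)]V\|\le C\|V\|.
\end{equation}

\subsection{Estimate of the trace}

Put $L=L_\ep+\gamma$ and
\[
\mathcal E(U)=\gamma\|U\|^2+\ep^{-1}\|v\|^2,\qquad \|F\|_*^2=\gamma^{-1}\|F^u\|^2+\ep\|F^v\|^2 .
\]

\begin{lemma}\label{trace}
There are $C$ and $\gamma_0$ such that, for $\gamma\ge\gamma_0$, $0<\ep\le1$ and $U\in C_c^\infty(\R\times\overline\Omega)$,
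\begin{equation}\label{kreiss}
\mathcal E(U)+|U|_\Sigma^2\le C\big(|BU|_\Sigma^2+\|LU\|_*^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{energy}
(LW,U)+(W,LU)=2((\gamma-Q/\ep)W,U)-(W,A_\nu U)_\Sigma+O(\|W\|\|U\|).
\end{equation}
Hence $\mathcal E(U)\le C(|U|_\Sigma^2+\|LU\|_*^2)$ for large $\gamma$, and it suffices to bound $|U|_\Sigma$. Bounded terms of order zero are absorbed in \eqref{kreiss} for large $\gamma$. So we may use a partition of unity and work in one boundary chart.

In the rest of this proof, the coordinates are $y>0$ and $x\in\R^d$, where $x$ includes time. The dual variables are $\xi_y$ and $\zeta=(\tau,\omega)$. We extend the coefficients to $\R^{d+1}$, constant outside a compact set, keeping the symmetry and the sign of $S$.

If the estimate fails, there is a sequence $(\gamma,\ep,U)$, with supports in a fixed compact set, such that
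\[
\gamma\to\infty,\quad |U|_\Sigma=1,\quad |BU|_\Sigma\to0,\quad \|LU\|_*\to0,\quad \mathcal E(U)\le C.
\]
We omit the index and pass to subsequences freely.

\textbf{Step 1: the defect measure.} Put
\[
\Lambda=(\gamma^2+|\zeta|^2)^{1/2},\qquad \Lambda_1=(\Lambda^2+\ep^{-2})^{1/2},\qquad \eta=(\ep\Lambda)^{-1}.
\]
A $\Lambda$-symbol is a smooth function of $x$, $(\gamma,\zeta)/\Lambda$ and $\arctan\eta\in[0,\pi/2]$. A $\Lambda_1$-symbol is a smooth function of $x$ and $(\gamma,\zeta,\ep^{-1})/\Lambda_1$; it is also a $\Lambda$-symbol. All symbols are independent of $x$ for large $|x|$. Let $\Theta$ be $\Lambda$ or $\Lambda_1$. By the pseudodifferential calculus with parameters, $\Theta$-symbols give uniformly bounded operators, and
\begin{equation}\label{calc}
|\Op(a)\Op(a')w-\Op(aa')w|_\Sigma\le C|\Theta^{-1}w|_\Sigma .
\end{equation}
As $\gamma\to\infty$, G\aa rding's inequality yields a probability measure $\mu$ and matrices $G\ge0$ with $\tr G=1$ such that
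\[
(\Op(a)U,U)_\Sigma\to\int\tr(aG)\,d\mu
\]
for all $\Lambda$-symbols $a$. The measure lives on the points $(x,s,\omega,\eta)$ with $x$ in the chart, $|s|^2+|\omega|^2=1$, $\re s\ge0$ and $\eta\in[0,\infty]$. Here $(s,\omega)$ stands for the normalized frequency $(\gamma+i\tau,\omega)/\Lambda$. We have $BG=0$ almost everywhere. We shall show that $B$ is injective on $\Ran G$, which is absurd.

\textbf{Step 2: Laplace transform in $y$.} For $\re z>0$ define
\[
w_z=\int_0^\infty\Theta e^{-z\Theta y}U(y)\,dy,\qquad
T_\Theta(z)=\frac{\gamma+i\tau+iA(\omega)-Q/\ep}{\Theta}+zA_\nu,
\]
with coefficients taken at $y=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{wz}
|\Theta^{-1/2}w_z|_\Sigma\le C\|U\|\to0,\qquad |(\ep\Theta)^{-1/2}w_z^v|_\Sigma\le C .
\end{equation}
Thus the remainder in \eqref{calc} tends to zero on $w_z$, although $w_z$ may be unbounded. Let $r=\Op(T_\Theta(z))w_z-A_\nu U|_\Sigma$. We claim that, locally uniformly in $z$,
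\begin{equation}\label{res}
|r^u|_\Sigma\to0\ \text{ if }\Theta=\Lambda,\qquad |r|_\Sigma\to0\ \text{ if }\Theta=\Lambda_1 .
\end{equation}

To see this, pair $LU$ with $\mathcal K\phi:=e^{-\bar z\Theta y}\phi(x)$. For a coefficient $\alpha$ with boundary value $\alpha_0$, write $\alpha\mathcal K\phi=\mathcal K(\alpha_0\phi)+\mathcal C\phi$. The terms $\mathcal K(\alpha_0\phi)$ produce $(r,\phi)_\Sigma$. The remainder
\[
\mathcal C\phi=(\alpha-\alpha_0)\mathcal K\phi+[\alpha_0,\mathcal K]\phi
\]
vanishes at $y=0$ and satisfies $\|\nabla\mathcal C\phi\|+\gamma\|\mathcal C\phi\|\le C|\Theta^{-1/2}\phi|_\Sigma$. For the first summand this follows from $|\alpha-\alpha_0|\le Cy$. The second has the Fourier kernel
$\hat\alpha_0(\zeta-\zeta')(e^{-\bar z\Theta(\zeta')y}-e^{-\bar z\Theta(\zeta)y})$,
and the bound follows from the mean value theorem and Peetre's inequality. Moving the derivatives of $U$ onto $\mathcal C\phi$, we find
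\[
|(r,\phi)_\Sigma|\le C\big(\|U\|+\|(LU)^u\|\big)|\Theta^{-1/2}\phi|_\Sigma
+C\Big(\|(LU)^v\|+\frac{\|v\|}{\ep\gamma}\Big)|\Theta^{-1/2}\phi^v|_\Sigma .
\]
Since $\Theta\ge\gamma$ and $\Lambda_1\ge1/\ep$, this proves \eqref{res}.

\textbf{Step 3: growing modes.} Take $\Theta=\Lambda_1$ and a circle in $\re z>0$. Let $a$ be a scalar symbol on whose support $T_\Theta(z)$ is invertible for all $z$ on the circle. By \eqref{calc}--\eqref{res},
\begin{equation}\label{par}
\Op(a)w_z=\Op(aT_\Theta(z)^{-1}A_\nu)U|_\Sigma+o(1).
\end{equation}
Since $w_z$ is holomorphic in $z$, we get $a\oint T_\Theta^{-1}A_\nu\,dz\;G=0$ almost everywhere. We use countably many circles and symbols. It follows that $\Ran G$ has no component along the eigenvalues with positive real part of $M(s,\omega,\eta)$ if $\eta<\infty$, or of $J$ if $\eta=\infty$.

If $0<\eta<\infty$, then $M$ has no imaginary eigenvalue. Indeed, suppose that $(s+iA(\omega+\sigma\nu)-\eta Q)V=0$ with $V\ne0$. Then $\re s=0$ and $QV=0$, and Assumption \ref{A2} forces $(s,\omega)=0$. Thus $\Ran G$ lies in the stable subspace of $M$, which is continuous up to $\re s=0$. By the GKC, $B$ is injective on it.

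\textbf{Step 4: the dissipation measure.} Extend $U$ by zero to $y<0$. For a function $\alpha(x)$ and a tame scalar multiplier $k$, put
\[
\mathcal D[\alpha,k]=2((\gamma-Q/\ep)\alpha k(D)U,U).
\]
This is bounded by $C\sup|\alpha|\sup|k|$. If $\alpha,k\ge0$, its limit points are nonnegative: use \eqref{comm} to move $(k+\delta)^{1/2}(D)$ to the second factor, and let $\delta\to0$. Hence, for each choice of $\Theta$, there is a finite positive measure $\mathfrak m$ with
\[
\mathcal D[\alpha,a(\zeta)f(\xi_y/\Theta)]\to\int\alpha\,a\,f(\sigma)\,d\mathfrak m .
\]
Here $a$ is a $\Theta$-symbol independent of $x$, and $f$ is smooth with $f=O(|\sigma|^{-1})$ and $f'=O(|\sigma|^{-2})$.

Let $k=a(\zeta)(z-i\xi_y/\Theta)^{-1}$ and $W=\alpha k(D)U$. The values of $W$ in $y>0$ depend only on those of $U$ in $y>0$, and $W|_\Sigma=\alpha a(D)w_z$. Apply \eqref{comm} to a smooth extension of $U$ whose two blocks have comparable norms. We obtain $\|LW\|_*\to0$ on $y>0$. Now \eqref{energy} gives
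\begin{equation}\label{her}
(\alpha a(D)w_z,A_\nu U)_\Sigma=\mathcal D\big[\alpha,\,a\,(z-i\xi_y/\Theta)^{-1}\big]+o(1).
\end{equation}

\textbf{Step 5: the faces $\eta=0$ and $\eta=\infty$.} We treat both at once, with the following notation:
\[
\begin{array}{c|c|c|c|c|c}
\text{face }\mathcal F&\Theta&\cA&\tilde w&\Gamma V&\operatorname{supp}\chi_R\\ \hline
\eta=0&\Lambda_1&A&w_z&A_\nu V&\eta\le1/R\\
\eta=\infty&\Lambda&A^0&w_z^u&(A_\nu V)^u&\eta\ge R
\end{array}
\]
The cutoff $\chi_R(\eta)\in[0,1]$ equals one near $\mathcal F$; it is a $\Lambda_1$-symbol. We regard $\cT$, $p$ and $\mathcal P$ as $\Theta$-symbols by evaluating them at $(\gamma+i\tau,\omega)/\Theta$. Let $o_R$ denote a quantity whose norm has upper limit $O(R^{-1/2})$ along the sequence.

By \eqref{wz}, $\chi_R(\ep\Theta)^{-1}w_z^v=o_R$ in the first case, and $\chi_Rw_z^v=o_R$ in the second. Hence \eqref{res} gives
\begin{equation}\label{face}
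\chi_R(D)\big(\Op(\cT(z))\tilde w-\Gamma U|_\Sigma\big)=o_R .
\end{equation}
Repeat Step 3 with \eqref{face} and the integrals $\oint z^j\cT^{-1}dz$, and let $R\to\infty$. This shows that $\widetilde G:=\Gamma G\Gamma^*$ satisfies (C) almost everywhere on $\mathcal F$.

Next apply $\Op(\alpha a\mathcal P(z))$ to \eqref{face} and pair with $\Gamma U$. This gives
\[
(\Op(\alpha a\chi_Rp(z))w_z,A_\nu U)_\Sigma=(\Op(\alpha a\chi_R\mathcal P(z))\Gamma U,\Gamma U)_\Sigma+o_R .
\]
The symbol $p(z)$ is a finite sum of products of functions of $x$ and of $\zeta$, so \eqref{her} applies to the left side. Letting $R\to\infty$, we obtain
\[
\int_{\mathcal F\times\R}\frac{\alpha a\,p(z)}{z-i\sigma}\,d\mathfrak m=\int_{\mathcal F}\alpha a\tr(\mathcal P(z)\widetilde G)\,d\mu .
\]
Disintegrate $\mathfrak m$ over $\mathcal F$. Write the part whose marginal is absolutely continuous with respect to $\mu$ as $dm(\sigma)\,d\mu$, where $m$ depends on the point. Then (H) holds almost everywhere, first for a countable dense set of $z$ and then for all $z$. So $\widetilde G$ is admissible with measure $m$.

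On $\eta=0$, Lemma \ref{alg} and \eqref{inj} now show that $B$ is injective on $\Ran G$. On $\eta=\infty$, Step 3 and Lemmas \ref{alg}(a) and \ref{layer} give
\begin{equation}\label{cs}
\Ran G\subset\ker Q\oplus E^- .
\end{equation}
By Lemma \ref{alg}(b) we get $\Ran G\subset\mathbb E_\infty(s,\omega)$, and \eqref{inj} finishes the proof, once the mass inequality is known at convex points.

\textbf{Step 6: the mass inequality.} Let $\mathcal F=\{\eta=\infty\}$ and $z>0$. Let $\alpha\ge0$ be compactly supported in the open set where $z$ is not an eigenvalue of $J(x)$. Use \eqref{her} with $\Theta=\Lambda_1$ and $a=\chi_R$. For large $R$, its left side is given by \eqref{par}. On the support of $\chi_R$ we have $\Lambda_1\ge R\Lambda$, and hence
\[
\re\frac z{z-i\xi_y/\Lambda_1}\ge\frac{z^2}{z^2+R^{-2}(\xi_y/\Lambda)^2}.
\]
By the positivity of $\mathcal D$, we can thus bound the real part from below using the measure $\mathfrak m$ for $\Theta=\Lambda$. Letting $R\to\infty$ yields
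\begin{equation}\label{Iz}
\int_{\mathcal F}\alpha\,m(\R)\,d\mu\le\int_{\mathcal F}\alpha I_z\,d\mu,\qquad I_z=z\tr\big(A_\nu(z-J)^{-1}G\big).
\end{equation}
For $V=(u,0)+\sum_{k<0}e_k$ with $Je_k=ke_k$, Lemma \ref{layer} gives
\[
z\ip{A_\nu(z-J)^{-1}V}V=\ip{A^0_\nu u}u+\sum_k\frac z{z-k}\ip{A_\nu e_k}{e_k}.
\]
So, by \eqref{cs}, $I_z$ decreases to $I_0:=\tr((A^0_\nu)^\dagger\widetilde G)$ as $z\downarrow0$.

Let $X$ be a compact set of convex points at which $J$ has no eigenvalue in $(0,1/N]$. In \eqref{Iz}, let $\alpha$ tend to the indicator of $X$, and then let $z\downarrow0$. The integral of $m(\R)-I_0$ over the part of $\mathcal F$ above $X$ is then nonpositive. The integrand is nonnegative by Lemma \ref{alg}(a), so it vanishes almost everywhere. Such sets $X$ exhaust the convex points up to a null set. This proves the mass inequality and the lemma.
\end{proof}

\subsection{Main estimate}

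\begin{theorem}\label{main1}
Let Assumptions \ref{A1}--\ref{A3} hold. For all $L^2$ data and all $\ep\in(0,1]$, problem \eqref{ibvp} has a unique solution $U^\ep\in C([0,T];L^2(\Omega))$, and
\begin{multline}\label{unif}
\max_{0\le t\le T}\|U^\ep(t)\|^2+\frac1\ep\|v^\ep\|^2_{L^2(\Omega_T)}+\|U^\ep\|^2_{L^2(\Sigma_T)}\\
\le C_T\Big(\|U_0\|^2+\|b\|^2_{L^2(\Sigma_T)}+\|F^u\|^2_{L^2(\Omega_T)}+\ep\|F^v\|^2_{L^2(\Omega_T)}\Big)
\end{multline}
with $C_T$ independent of $\ep$.
\end{theorem}

\begin{proof}
We use the decomposition of \cite{GKO,ZY2}. Let $U_1$ solve the problem with data $F$ and $U_0$, and with zero incoming characteristic components on $\Sigma$. This boundary condition is strictly dissipative, so $U_1$ exists and satisfies \eqref{unif}. It remains to solve with $F=0$, $U_0=0$ and boundary data $b-BU_1$, which we extend by zero outside $(0,T)$.

For fixed $\ep$, this problem is non-characteristic, has constant multiplicities, and satisfies the uniform Kreiss condition. By Kreiss' theorem (\cite{Kr,Me1}, \cite[Chapter 9]{BS}), it has a unique solution $U_2$ vanishing for $t<0$. For large $\gamma$, depending on $\ep$, the function $e^{-\gamma t}U_2$ and its trace are square integrable.

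By Friedrichs' lemma, \eqref{kreiss} extends to all functions for which its terms are finite. Suppose that $e^{-(\gamma+1)t}U_2$ is such a function. Apply \eqref{kreiss} to $e^{-\gamma t-(t-R)_+}U_2$, absorb the extra bounded term, and let $R\to\infty$. In this way we lower $\gamma$ step by step to a value independent of $\ep$. This bounds the trace of $U_2$ uniformly, and the energy identity gives the rest of \eqref{unif}.
\end{proof}

\section{Reduced boundary conditions}\label{s4}

At each $q\in\Sigma$ put $\mathcal N=(\ker A^0_\nu\times\{0\})\oplus E^-$. This subspace of $\mathbb E_\infty$ has dimension $n^+-n_1^+$, and $B$ is injective on it. Choose an $n_1^+\times n^+$ matrix $B_o(q)$ with kernel $B\mathcal N$, and write $B=(B_u,B_v)$. The reduced problem is
\begin{equation}\label{red}
L_0u=f\ \text{ in }\Omega_T,\qquad B_oB_uu=B_ob\ \text{ on }\Sigma_T,\qquad u|_{t=0}=u_0 .
\end{equation}
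At each point this is the boundary condition of \cite{Y2} or \cite[Theorem 4.5]{ZY2}. The number of its rows varies along $\Sigma$.

We call $u\in L^2(\Omega_T)$ a \emph{solution} of \eqref{red} if there is a measurable $u_\Sigma$ such that $g:=A^0_\nu u_\Sigma\in L^2(\Sigma_T)$, $B_oB_uu_\Sigma=B_ob$ almost everywhere, and
\begin{equation}\label{weak}
(u,L_0^*\phi)=(f,\phi)+(u_0,\phi(0))+(g,\phi)_\Sigma
\end{equation}
for all $\phi\in C^\infty(\overline{\Omega_T})$ with $\phi(T)=0$. The function $g$ is the \emph{normal trace} of $u$.

\begin{lemma}\label{lift}
Given $g,b\in L^2(\Sigma_T)$, such a $u_\Sigma$ exists if and only if there is $V\in L^2(\Sigma_T)$ with
\begin{equation}\label{V}
V\in\ker Q\oplus E^-,\qquad (A_\nu V)^u=g,\qquad BV=b\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The pointwise equivalence follows from the definition of $B_o$. It remains to show that $|V|\le C(|g|+|b|)$, uniformly in $q$. Otherwise there are $q_k\to q$ and unit vectors $V_k\to V$ satisfying \eqref{V} with $g_k,b_k\to0$. By continuity of Riesz projectors, $V\in E^c\oplus E^-$ at $q$. Since $(A_\nu V)^u=0$, Lemma \ref{layer} gives $V\in\mathcal N$. As $BV=0$, we get $V=0$, a contradiction.
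\end{proof}

\begin{theorem}\label{main2}
Let Assumptions \ref{A1}--\ref{A3} hold, and fix $L^2$ data $U_0=(u_0,v_0)$, $F$ and $b$. Then $\|v^\ep\|_{L^2(\Omega_T)}=O(\sqrt\ep)$, and every weak limit point of $u^\ep$ as $\ep\to0$ solves \eqref{red} with $f=F^u$. In particular, \eqref{red} has a solution for all $L^2$ data.
\end{theorem}

\begin{proof}
By \eqref{unif} we may assume that $U^\ep\rightharpoonup(u,0)$ in $L^2(\Omega_T)$ and $U^\ep|_\Sigma\rightharpoonup V$ in $L^2(\Sigma_T)$. Then $BV=b$, and the first block of \eqref{1.1} gives \eqref{weak} with $g=(A_\nu V)^u$.

For $q=(t,x)\in\Sigma_T$ and $0<y<c/\ep$, put $Y^\ep(q,y)=U^\ep(t,x+\ep y\nu)$. By \eqref{unif}, its $L^2$ norm is $O(\ep^{-1/2})$, while its $v$-block is bounded in $L^2$. After extraction, this block has a weak limit $v_*\in L^2(\Sigma_T\times\R_+)$. The equation reads
\[
\partial_y(A_\nu Y^\ep)=QY^\ep+r^\ep,
\]
with coefficients evaluated at $x+\ep y\nu$. The remainder $r^\ep$ is $O(\sqrt\ep)$ in $L^2_y(H^{-1}(\Sigma_T))$. Integrating in $y$, we see that $Y^\ep$ converges in distributions to a function $Y$ with
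\[
A_\nu Y(y)=A_\nu V+\int_0^yQY\,dy',\qquad Y^v=v_* .
\]
For almost every $q$ we thus have $Y=e^{yJ}V$ and $e^{yJ}JV\in L^2(\R_+)$. Hence $JV\in E^-$, which gives \eqref{V}.
\end{proof}

\section{Validity}\label{s5}

\subsection{A geometric condition}

Let $Z$ be the set of points of $\Sigma$ near which the rank of $A^0_\nu$ is not constant on $\Sigma$. Near such a point, $\lambda(q,\xi)$ is smooth for $\xi$ close to $\nu$. The vector $\mathcal X=\partial_t+\mathbf a\cdot\nabla_x$ is the direction of the ray that grazes $\Sigma$ there.

\begin{assumption}\label{geo}
Near each $q_0\in Z$ with $0\le t\le T$, there are smooth space-time coordinates $(x_1,x'',\psi)$ with the following properties. The function $\psi$ solves $\psi_t+\lambda(q,\nabla_x\psi)=0$. At $q_0$ we have $d\psi=dy$ and $\mathcal Xx_1\ne0$. The domain is given by $\psi>\Phi(x_1)$ for a smooth function $\Phi$.
\end{assumption}

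There is no condition on the critical set of $\Phi$.

\begin{prop}\label{fold}
Put $\ell(q)=\lambda(q,\nu(q))$. Such coordinates exist in each of the following cases:

(i) $\mathcal X\ell\ne0$ at $q_0$;

(ii) the $A^0_j$ are constant, $\mathbf a\ne0$, and the second fundamental form of $\partial\Omega$ is definite;

(iii) $d=2$, the $A_j^0$ are independent of $t$, and $\mathbf a\ne0$;

(iv) $d=1$.
\end{prop}

\begin{proof}
(i) Extend $\ell$ off $\Sigma$. The hypersurface $\{\ell=0\}$ is transversal to $\mathcal X$. We can therefore solve the eikonal equation with $\psi=y$ on it, and with $d\psi=dy$ on its intersection with $\Sigma$. Then $\psi|_\Sigma=k\ell^2$ with $k$ smooth. On $\Sigma$ the eikonal equation reads $\ell+2k\ell\,\mathcal X\ell=O(\ell^2)$, so $k(q_0)\ne0$. Take for $x_1$ an extension of $|k|^{1/2}\ell$, and $\Phi=\pm x_1^2$.

(ii) Up to sign, $\mathcal X\ell$ is the second fundamental form evaluated at $\mathbf a$. So (i) applies.

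(iii) Solve $\lambda(x,\nabla\psi)=0$ with $\psi$ independent of $t$. Take $x_1=\mathbf a(q_0)\cdot x$ and $x''=t$.

(iv) Solve the eikonal equation and take $x_1=t$.
\end{proof}

The assumption is used only through the next lemma, which is proved in the Appendix.

\begin{lemma}\label{green}
Let Assumption \ref{geo} hold, and let $A^0$ have constant multiplicities. Let $u\in L^2(\R\times\Omega)$ be supported in a small neighborhood of $\{0\le t\le T\}$. Suppose that $L_0u\in L^2$ and that the normal trace $g_u$ is in $L^2(\Sigma)$.

(a) We have $g_u\in\Ran A^0_\nu$ almost everywhere.

(b) If the positive or the negative part of $\ip{(A^0_\nu)^\dagger g_u}{g_u}$ is integrable, then both are. For two functions $u,w$ with this property,
\begin{equation}\label{G}
(L_0u,w)-(u,L_0^*w)=-\int_\Sigma\ip{(A^0_\nu)^\dagger g_u}{g_w}.
\end{equation}
\end{lemma}

\subsection{Convergence}

\begin{theorem}\label{main3}
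Let Assumptions \ref{A1}--\ref{A3} and \ref{geo} hold. For all $L^2$ data, the reduced problem \eqref{red} with $f=F^u$ has exactly one solution $u$. It belongs to $C([0,T];L^2(\Omega))$, depends continuously on the data, and
\[
\lim_{\ep\to0}\ \max_{0\le t\le T}\big\|U^\ep(t)-\big(u(t),\,e^{tS(0,\cdot)/\ep}v_0\big)\big\|=0 .
\]
\end{theorem}

\begin{proof}
By \eqref{unif}, $F^v$ contributes $O(\sqrt\ep)$. For $v_0\in C_c^\infty(\Omega)$, the initial layer $(0,e^{tS(0,\cdot)/\ep}v_0)$ has a residual $O(\sqrt\ep)$ in $L^2$. By linearity, \eqref{unif} and density, we may thus assume that $F^v=0$ and $v_0=0$.

\textbf{Step 1: approximate solutions.} Consider finite sums $e$ of terms $P(q)k(q)$ on $\Sigma$. Here $P(q)$ is the Riesz projector of $J(q)$ for a fixed contour in the open left half-plane. The function $k$ is smooth, with compact support in the set where the contour avoids the spectrum. For such $e$ and for $\phi\in C^\infty(\overline{\Omega_T})$, put
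\[
U_\ep=(\phi,0)+\chi(y)e^{yJ/\ep}e,
\]
where $\chi$ is a cutoff equal to one near $y=0$. The layer and its tangential derivatives are $O(e^{-cy/\ep})$. Hence $(L_\ep U_\ep)^u=L_0\phi+O(\sqrt\ep)$ and $(L_\ep U_\ep)^v=O(1)$ in $L^2$. By \eqref{unif}, the solution with data
\begin{equation}\label{data}
(u_0,f,b)=\big(\phi(0),\ L_0\phi,\ B((\phi,0)+e)\big)
\end{equation}
converges to $(\phi,0)$ in $C([0,T];L^2)$, at the rate $\sqrt\ep$. It also follows that $\|\phi\|$ is bounded by a constant times the $L^2$ norm of \eqref{data}.

\textbf{Step 2: duality.} Let $h\in L^2(\Omega_T)$. Call a triple $(w_0,w,\beta)$ of $L^2$ functions an \emph{adjoint solution} if, for all $\phi$ and $e$,
\begin{equation}\label{adj}
(\phi,h)=(\phi(0),w_0)+(L_0\phi,w)+\big(B((\phi,0)+e),\beta\big)_\Sigma .
\end{equation}
One exists for each $h$, by Step 1 and the Hahn--Banach theorem. We claim that every solution $u$ of \eqref{red} with $u_0=0$ satisfies
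\begin{equation}\label{dual}
(u,h)=(f,w)+(b,\beta)_\Sigma .
\end{equation}

Extend $u$ by zero to $t<0$, and $w,h,\beta$ by zero to $t>T$. Put $V^*=A_\nu^{-1}B^*\beta$. Taking $e=0$ in \eqref{adj} shows that $L_0^*w=h$ for $t>0$, with normal trace $g_w=(A_\nu V^*)^u$. Taking $\phi=0$ and countably many contours shows that $V^*$ is $A_\nu$-orthogonal to $E^-$ almost everywhere. So $V^*\in E^c\oplus E^+$. By Lemmas \ref{green}(a) and \ref{layer}, $V^*\in\ker Q\oplus E^+$.

Let $V$ be attached to $u$ by Lemma \ref{lift}. Lemma \ref{layer} gives
\begin{gather*}
\ip{(A^0_\nu)^\dagger g_u}{g_u}\le C|V|^2,\qquad \ip{(A^0_\nu)^\dagger g_w}{g_w}\ge-C|V^*|^2,\\
\ip{(A^0_\nu)^\dagger g_u}{g_w}=\ip{A_\nu V}{V^*}=\ip b\beta .
\end{gather*}
Therefore Lemma \ref{green}(b) applies to $u$ for $t<T$ and to $w$ for $t>0$, after multiplication by cutoffs in time. It shows that $\frac d{dt}\|u(t)\|^2$ and $-\frac d{dt}\|w(t)\|^2$ are bounded above by integrable functions. Thus both norms are bounded, $\|u(t)\|\to0$ as $t\downarrow0$, and $\|w(t)\|\to0$ as $t\uparrow T$. The lemma also gives
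\[
\frac d{dt}(u(t),w(t))=(f,w)_\Omega-(u,h)_\Omega+(b,\beta)_{\partial\Omega}\qquad\text{on }(0,T).
\]
Integration proves \eqref{dual}.

\textbf{Step 3: conclusion.} If the data vanish, \eqref{dual} gives $(u,h)=0$ for all $h$. This is uniqueness.

A triple orthogonal to all the data \eqref{data} is an adjoint solution with $h=0$. By Theorem \ref{main2}, we can use \eqref{dual} with arbitrary $f$ and $b$. Hence $w=0$ and $\beta=0$, and then $w_0=0$ by \eqref{adj}. So the data \eqref{data} are dense. By Step 1 and \eqref{unif}, $U^\ep$ converges in $C([0,T];L^2)$ for all data, and the limit depends continuously on them. Theorem \ref{main2} identifies the limit.
\end{proof}

\section{The linearized Boltzmann equation}\label{s6}

Let $\mathcal M(\xi)$ be a Maxwellian on $\R^3$ with bulk velocity $\mathbf u$ and sound speed $c$. Put $H_j=L^2((1+|\xi|)^j\mathcal M\,d\xi)$, and let $\ip\cdot\cdot$ be the product of $H_0$. Let $\mathcal L\ge0$ be the linearized hard-sphere operator, and $\Pi$ the orthogonal projector on its five-dimensional kernel $N$. We use the standard facts \cite{CIP} that $\mathcal L:H_1\to H_{-1}$ is bounded and symmetric, and that $\ip{\mathcal Lf}f\ge c_0\|f-\Pi f\|_{H_1}^2$. Consider
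\[
f_t+\xi\cdot\nabla_xf+\ep^{-1}\mathcal Lf=0,\qquad f=b\ \text{ for }\xi\cdot\nu>0,\qquad f(0)=u_0\in L^2(\Omega;N),
\]
where $b$ is square integrable with the weight $|\xi\cdot\nu|\mathcal M$. The solution $f^\ep$ satisfies
\begin{equation}\label{kin}
\|f^\ep(t)\|^2+\frac2\ep\int_{\Omega_t}\ip{\mathcal Lf^\ep}{f^\ep}=\|u_0\|^2+\int_{\Sigma_t}\ip{\xi\cdot\nu f^\ep}{f^\ep}.
\end{equation}
The equilibrium system is the linearized Euler system. Its symbol is $A^0(k)=\Pi(\xi\cdot k)\Pi$, with eigenvalues $\mathbf u\cdot k$ and $\mathbf u\cdot k\pm c|k|$. Its boundary condition requires that, at almost every point of $\Sigma_T$, the problem
\begin{equation}\label{milne}
\xi\cdot\nu\,Y_y+\mathcal LY=0,\qquad Y(0)=b\ \text{ for }\xi\cdot\nu>0,\qquad Y-u_\Sigma\in L^2(\R_+;H_1)
\end{equation}
have a solution. By \cite{CGS}, the number of conditions that this places on $u_\Sigma$ changes when $\mathbf u\cdot\nu$ crosses $0$ or $\pm c$.

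\begin{theorem}\label{main4}
Let $\Omega\subset\R^3$ be bounded and smooth, with definite second fundamental form, and let $|\mathbf u|\notin\{0,c\}$. Then $f^\ep\to u$ strongly in $L^2(\Omega_T;H_0)$. The limit $u$ is the unique $L^2$ solution of the linearized Euler equations with initial value $u_0$, with normal trace $A^0_\nu u_\Sigma\in L^2(\Sigma_T)$, and with boundary condition \eqref{milne}.
\end{theorem}

\begin{proof}
The group velocities $\mathbf u$ and $\mathbf u\pm c\nu$ are nonzero. By Proposition \ref{fold}(ii), Lemma \ref{green} applies, and the characteristic points form a closed null set.

If $Y$ solves \eqref{milne}, then $\Pi(\xi\cdot\nu(Y-u_\Sigma))$ is constant in $y$ and square integrable, so it is zero. Multiplying the equation by $Y-u_\Sigma$ therefore gives
\begin{equation}\label{flux}
\ip{A^0_\nu u_\Sigma}{u_\Sigma}=\ip{\xi\cdot\nu\,Y(0)}{Y(0)}-2\int_0^\infty\ip{\mathcal LY}Y\,dy .
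\end{equation}
For $b=0$ this is nonpositive, and uniqueness follows from Lemma \ref{green}.

Define $Y^\ep$ as in the proof of Theorem \ref{main2}. By \eqref{kin}, along a subsequence, $f^\ep\rightharpoonup u$ with values in $N$, the traces converge weakly to some $V$, and $(I-\Pi)Y^\ep\rightharpoonup Y^\perp$ in $L^2(\Sigma_T\times\R_+;H_1)$. The function $u$ solves the Euler equations with normal trace $g=\Pi(\xi\cdot\nu V)$.

As before, $\xi\cdot\nu\,Y^\ep_y+\mathcal LY^\ep\to0$ in distributions. Applying $\Pi$ and integrating in $y$ gives $\Pi(\xi\cdot\nu Y^\ep)\to g$. Off the characteristic set, $Y^\ep$ therefore converges to
\[
Y=u_\Sigma+Y^\perp-(A^0_\nu)^{-1}\Pi(\xi\cdot\nu Y^\perp),\qquad u_\Sigma=(A^0_\nu)^{-1}g .
\]
This function solves \eqref{milne}, with $Y(0)=V$.

The incoming part of the boundary term in \eqref{kin} is independent of $\ep$. Weak lower semicontinuity and \eqref{flux} thus give
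\[
\limsup_{\ep\to0}\|f^\ep(t)\|^2\le\|u_0\|^2+\int_{\Sigma_t}\ip{A^0_\nu u_\Sigma}{u_\Sigma}.
\]
By Lemma \ref{green} and the weak continuity of $u$ at $t=0$, the right side is at most $\|u(t)\|^2$ for almost every $t$. Integrating in $t$, we conclude that the convergence is strong.
\end{proof}

\appendix
\section{Appendix}

Here we prove Lemma \ref{green}. The statement is local. It is invariant under changes of coordinates, after multiplication by the Jacobian, and under the congruences $u\mapsto H^{-1}u$, $L_0\mapsto H^*L_0H$. By polarization it suffices to prove \eqref{G} for $w=u$. Away from $\Sigma$ this is Friedrichs' lemma.

\medskip\noindent\textbf{Step 1: points outside $Z$.} After a congruence, the coefficient of $\partial_y$ is $\diag(0,A')+O(y)$, with $A'$ constant and invertible. The first block of equations involves only vector fields tangent to $\Sigma$. So the first block of $g_u$ vanishes, which is (a). We then use Rauch's regularization \cite{R1}, a convolution in the tangential variables and in $\log y$. The regularized functions converge in the graph norm, and their normal traces converge in $L^2$. They have conormal derivatives in $L^2$, and their second block is in $H^1$. Hence they satisfy \eqref{G}, and so does $u$.

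\medskip\noindent\textbf{Step 2: normal form at a point of $Z$.} Use the coordinates of Assumption \ref{geo}, with $\mathcal Xx_1>0$. By the eikonal equation, the coefficient of $\partial_\psi$ has a kernel of constant dimension. By first-order perturbation theory, the coefficient $\cA_1$ of $\partial_1$ is positive definite on this kernel. Split the space into the kernel and its $\cA_1$-orthogonal complement, and take $y=\psi-\Phi(x_1)$ as the new normal variable. After a congruence, and up to a term of order zero,
\[
L_0=\mathbb A\partial_y+\mathbb B(q,\partial'),\quad
\mathbb A=\begin{pmatrix}l(x_1)I&0\\0&A'\end{pmatrix},\quad
\mathbb B(q,\xi')=\begin{pmatrix}I&0\\0&B'(q)\end{pmatrix}\xi_1+\mathbb B''(q,\xi'').
\]
Here $l=-\Phi'$ vanishes at $q_0$, the matrix $A'$ is constant and invertible, and $\xi'=(\xi_1,\xi'')$. We write $u=(u_I,u_{II})$ and $g_u=(g_I,g_{II})$.

\medskip\noindent\textbf{Step 3: scalar transport} (compare \cite{Ba}). Let $X=\partial_1+l\partial_y$, and let $\phi$ have compact support with $\phi,X\phi\in L^2$. By Sard's theorem, almost every integral curve of $X$ meets $\Sigma$ transversally, at finitely many points of the support. On these curves $\phi$ is absolutely continuous. This defines a trace $\phi_\Sigma$ on $\{l\ne0\}$. Integration along the curves and the area formula give
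\begin{equation}\label{tr}
2\re(X\phi,\phi)+\int_{l>0}l\,|\phi_\Sigma|^2=\int_{l<0}|l|\,|\phi_\Sigma|^2 ,
\end{equation}
where both sides may be infinite. The same computation with a smooth test function shows the following. If the normal trace of $\phi$ is in $L^2$, it equals $l\phi_\Sigma$ on $\{l\ne0\}$ and zero on $\{l=0\}$.

Let $\rho$ be a cutoff equal to one on the unit ball, and put
\[
\mathsf J=\rho(\delta\xi''),\qquad \mathsf K=\rho(\delta\xi_1/R),
\]
with $R$ large and fixed. Let $\chi$ be a cutoff equal to one near the support of $u$. The first block of equations shows that $X(\chi\mathsf Ju_I)\in L^2$. Hence $\chi\mathsf Jg_I=0$ on $\{l=0\}$. Letting $\delta\to0$ proves (a).

\medskip\noindent\textbf{Step 4: regularization.} The multiplier $\mathsf M=\diag(\mathsf J,\mathsf{JK})$ commutes with $\mathbb A\partial_y$. Its commutator with $\mathbb B(q,\partial')$ is unbounded, and we cancel it by a corrector. For $q$ near $q_0$ and small $|\xi''/\xi_1|$, put
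\[
\mathsf Y(q,\xi')=\frac1{2\pi i}\oint\Big(\mathbb A+\frac\varrho{\xi_1}\mathbb B\Big)^{-1}\frac{d\varrho}\varrho ,
\]
the integral being taken over a small fixed circle about zero. The identity $\mathbb B(\mathbb A+k\mathbb B)^{-1}\mathbb A=\mathbb A(\mathbb A+k\mathbb B)^{-1}\mathbb B$ gives $\mathbb B\mathsf Y\mathbb A=\mathbb A\mathsf Y\mathbb B$. At $\xi''=0$, residues give $\mathsf Y=\mathsf Y_0:=\diag(0,A'^{-1})$. Define
\[
\mathsf N=\mathsf J(1-\mathsf K)(\mathsf Y-\mathsf Y_0),\qquad W=\chi\mathsf Mu-\Op(\chi\mathsf N)\mathbb Au .
\]
Since $\mathsf M=\mathsf J-\mathsf J(1-\mathsf K)\mathsf Y_0\mathbb A$ and $\mathsf Y_0\mathbb A=\mathbb A\mathsf Y_0$, the symbols satisfy
\begin{equation}\label{cancel}
\mathbb B\mathsf M-\mathsf M\mathbb B=\mathbb B\mathsf N\mathbb A-\mathbb A\mathsf N\mathbb B .
\end{equation}

We have $\mathsf Y-\mathsf Y_0=O(|\xi''/\xi_1|)$. Hence $\chi\mathsf N$ and its $q$-derivatives are tame in $\xi'$ (with $\gamma=1$), uniformly in $\delta$. The same holds for $\mathsf{JK}$, while $\mathsf J$ is tame in $\xi''$. The bound \eqref{comm} extends to $\Op(\chi\mathsf N)$ by a Fourier expansion in the tangential variables. The only term of $L_0$ with $\partial_1$ in the first block has constant coefficients. Using also $\partial_y(\mathbb Au)=L_0u-\mathbb B(q,\partial')u$, we obtain
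\begin{align*}
L_0(\chi\mathsf Mu)&=\Op\big(i\chi(\mathbb B\mathsf M-\mathsf M\mathbb B)\big)u+O(1),\\
L_0\Op(\chi\mathsf N)\mathbb Au&=\Op\big(i\chi(\mathbb B\mathsf N\mathbb A-\mathbb A\mathsf N\mathbb B)\big)u+O(1)
\end{align*}
in $L^2$. By \eqref{cancel}, $L_0W$ is bounded as $\delta\to0$. Since $\mathsf N$ vanishes for $|\xi_1|\le R/\delta$, the operators $\Op(\chi\mathsf N)$ tend to zero strongly. Thus $W\to u$ strongly and $L_0W\rightharpoonup L_0u$ weakly, and
\begin{equation}\label{conv}
(L_0W,W)-(W,L_0^*W)\to(L_0u,u)-(u,L_0^*u).
\end{equation}

\medskip\noindent\textbf{Step 5: passage to the limit.} For fixed $\delta$, the symbol $|\xi'|\chi\mathsf N$ is bounded with all its $q$-derivatives. Hence $\Op(\chi\mathsf N)\mathbb Au$ and $W_{II}$ are in $H^1$, while $\partial''W_I$ and $XW_I$ are in $L^2$. We may integrate by parts in the left side of \eqref{conv}, using \eqref{tr} for $XW_I$. The boundary terms are
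\[
-\int_\Sigma\ip{A'W_{II}}{W_{II}}-\int_{l\neq0}l\,|W_I|^2 .
\]
On $\Sigma$ we have $W_{II}\to A'^{-1}g_{II}$ in $L^2$. On $\{l\neq0\}$ we have $W_I=\chi\mathsf J(g_I/l)+o(1)$, with an error that is small in $L^2$. The operator $\mathsf J$ commutes with every function of $x_1$.

By the hypothesis of (b), $|g_I|^2/|l|$ is integrable on one of the sets $\{l>0\}$ and $\{l<0\}$. So $\int|l||W_I|^2$ is bounded on that set. By \eqref{tr} and \eqref{conv}, it is bounded on the other set too. Fatou's lemma gives $|l|^{-1/2}g_I\in L^2(\{l\ne0\})$. Consequently $W_I\to g_I/l$ in $L^2$ with the weight $|l|$, and \eqref{G} follows from \eqref{conv}. \qed

\end{document}
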